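\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\grHom}{{}^*\!\Hom}
\newcommand{\grExt}{{}^*\!\Ext}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
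\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Duality and de Rham cohomology for arbitrary $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[x_1,\ldots,x_n]$, where $k$ has characteristic zero, and let $E$ be the injective hull of the residue field at the origin. Switala and Zhang proved that Matlis duality is compatible with de Rham cohomology for graded $\D$-modules over $R$. We extend their theorem to all $\D$-modules, in the form of a necessary and sufficient condition that covers every choice of integer weights on the variables. In particular, if $M$ is any $\D$-module such that $\wh R\otimes_RM$ has finite-dimensional de Rham cohomology, then $H^i_{dR}(\Hom_R(M,E))$ is dual to $H^{n-i}_{dR}(\wh R\otimes_RM)$. Over $\mathbb{C}[[x_1,\ldots,x_n]]$, we show that holonomicity in the theorems of Switala, Hartshorne--Polini and Lyubeznik can be replaced by finite-dimensionality of de Rham cohomology for modules with fewer than $2^{\aleph_0}$ generators, and that this bound is optimal. We also prove two converses to the graded theorem. One of them says that a holonomic $\D$-module over $R$ admits a grading if and only if duality holds, without completion, for all of its localizations at homogeneous polynomials.
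\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$ of characteristic zero and an integer $n\geq1$. Write $R=k[x_1,\ldots,x_n]$, $\wh R=k[[x_1,\ldots,x_n]]$ and $\fm=(x_1,\ldots,x_n)$, and let $\D$ and $\wh\D$ be the rings of $k$-linear differential operators on $R$ and $\wh R$. Both rings act on $E=H^n_\fm(R)$. The Matlis dual $\Hom_R(M,E)$ of a left $\D$-module $M$ is again a left $\D$-module, and likewise over $\wh R$. This paper is concerned with the de Rham cohomology of such duals. We write ${}^\vee$ for the dual of a $k$-space.

Over $\wh R$, the holonomic case was settled by Switala, by Hartshorne and Polini, and by Lyubeznik.

\begin{thm}[{\cite[Theorem 5.1]{Sw}, \cite[Theorem 5.1]{HP}, \cite[Theorem 1.3]{Ly}}]\label{oldformal}
If $M$ is a holonomic $\wh\D$-module, then
\[
H^i_{dR}(\Hom_{\wh R}(M,E))\cong\Ext^i_{\wh\D}(M,E)\cong H^{n-i}_{dR}(M)^\vee
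\]
for all $i$, and $\dim_kH^n_{dR}(M)$ is the largest $s$ such that $E^s$ is a quotient of $M$.
\end{thm}

The same statement over $R$ is false \cite[Example 6.1]{HP}. Switala and Zhang recovered it in the presence of a grading.

\begin{thm}[{\cite{SZ}}]\label{oldgraded}
Let $M$ be a $\D$-module that is graded for the standard grading of $R$. If $H^{n-i}_{dR}(M)$ is finite-dimensional, then
\[
H^i_{dR}(\grHom_R(M,E))\cong H^{n-i}_{dR}(M)^\vee,
\]
and for finitely generated $M$ this space is also $\Ext^i_\D(M,E)$. If $H^n_{dR}(M)$ is finite-dimensional, its dimension is the largest $s$ such that $E^s$ is a quotient of $M$.
\end{thm}

In the sequel \cite{SZ2}, they showed that if $M$ is finitely generated and graded and $H^i_{dR}(M)$ is finite-dimensional, then this space is unchanged on passing to $\wh M=\wh R\otimes_RM$.

Each of these results assumes either holonomicity or a standard grading. Our main theorem assumes neither, and it places no restriction on the number of generators. In order to treat graded and ungraded modules together, we give the variables arbitrary integer weights $w=(w_1,\ldots,w_n)$. Let $S\subseteq\wh R$ be the ring of finite sums of $w$-homogeneous power series. For a $w$-graded $\D$-module $M$, put
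\[
\wt M=S\otimes_RM,\qquad \DD(M)=\grHom_R(M,E),
\]
and let ${}^*$ denote the graded $k$-dual. If all weights are positive, then $\wt M=M$. If $w=0$, then \emph{every} $\D$-module is graded (place it in degree $0$), and we have $\wt M=\wh M$, $\DD(M)=\Hom_R(M,E)$ and ${}^*={}^\vee$.

\begin{bigthm}[Theorem \ref{main}]\label{thmA}
Let $w\in\ZZ^n$, let $M$ be a $w$-graded $\D$-module, and let $i\geq0$. The natural maps
\[
H^j_{dR}(\DD(M))\cong\grExt^j_\D(M,E)\longrightarrow H^{n-j}_{dR}(\wt M)^*
\]
are isomorphisms for all $j\leq i$ if and only if, for all $j\leq i$ and all finitely generated graded submodules $N\subseteq M$, the image of $H^{n-j}_{dR}(\wt N)\to H^{n-j}_{dR}(\wt M)$ is finite-dimensional in each degree.

In particular, if $M$ is any $\D$-module such that $H^{n-j}_{dR}(\wh M)$ is finite-dimensional for $j\leq i$, then
\[
H^i_{dR}(\Hom_R(M,E))\cong\Ext^i_\D(M,E)\cong H^{n-i}_{dR}(\wh M)^\vee.
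\]
\end{bigthm}

For positive weights the condition holds automatically, which gives the duality of Theorem \ref{oldgraded}. The case $i=0$ yields the following count of copies of $E$.

\begin{bigthm}[Theorem \ref{count}]\label{thmB}
Let $M$ be a $w$-graded $\D$-module; for example, let $w=0$ and let $M$ be any $\D$-module. If $H^n_{dR}(\wt M)$ is finite-dimensional, then
\[
\dim_kH^n_{dR}(\wt M)=\max\{s\in\NN\mid E^s\text{ is a quotient of the $\D$-module }M\}.
\]
\end{bigthm}

For finitely generated modules, Theorem \ref{thmA} is a formal consequence of the isomorphism $E^*\cong S$. The difficulty lies in passing to a direct limit, which produces an inverse system of infinite-dimensional spaces over an index set of any size. We control this system by a transcendence degree argument, based on the fact that a finite presentation over $\D$ involves only finitely many scalars. This fact has no analogue over $\wh\D$, and there the size of the module does matter.

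\begin{bigthm}[Theorem \ref{formal} and Example \ref{big}]\label{thmC}
The conclusions of Theorem \ref{oldformal} hold for every $\wh\D$-module with finite-dimensional de Rham cohomology that is generated by countably many elements, or by fewer than $|k|$ elements. They fail for some $\wh\D$-module with finite-dimensional de Rham cohomology that is generated by $|k|^{\aleph_0}$ elements.
\end{bigthm}

The bound is therefore optimal when $|k|^{\aleph_0}=|k|$, for instance when $k=\mathbb{C}$.

It remains to ask when the completion can be omitted, as it is in Theorem \ref{oldgraded}. Say that a $\D$-module $M$ \emph{satisfies global duality} if the natural maps $\Ext^i_\D(M,E)\to H^{n-i}_{dR}(M)^\vee$ are all isomorphisms. Recall that $M$ is \emph{monodromic} if the Euler operator $\theta=\sum x_j\partial_j$ acts locally finitely on it. Monodromic modules satisfy global duality; this is a form of the well-known contraction principle (see \cite[\S4.1]{DG}). We prove two converses.

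\begin{bigthm}[Theorems \ref{converse} and \ref{holconverse}]\label{thmD}
Let $M$ be a $\D$-module.
\begin{enumerate}[(a)]
\item $M$ is monodromic if and only if $M\otimes_R\D/\D\theta$ satisfies global duality.
\item If $M$ is holonomic, then $M$ admits a standard grading if and only if
\[
\dim_kH^{n-i}_{dR}(M_f)=\dim_k\Ext^i_\D(M_f,E)
\]
for all $i$ and all nonzero homogeneous $f\in R$.
\end{enumerate}
\end{bigthm}

Section \ref{prelims} sets up the duality maps and records a vanishing criterion for $\Ext$. Theorems \ref{thmA} and \ref{thmB} are proved in section \ref{poly}, and Theorem \ref{thmC} in section \ref{power}. Sections \ref{mono} and \ref{holo} contain the two parts of Theorem \ref{thmD}.

\section{Preliminaries}\label{prelims}

This section consists of standard homological algebra, arranged for later use. We work in two settings at once.
\begin{itemize}
\item In the \emph{polynomial case}, $R=k[x_1,\ldots,x_n]$, with $\deg x_j=w_j=-\deg\partial_j$. We put $S=\bigoplus_lS_l$, where $S_l$ consists of the power series all of whose monomials have degree $l$.
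\item In the \emph{formal case}, we drop the hats and write $R=S=k[[x_1,\ldots,x_n]]$. All rings and modules are placed in degree $0$.
\end{itemize}
In both cases $\D=R\langle\partial_1,\ldots,\partial_n\rangle$ is Noetherian. Modules are left modules. Our references for $\D$-modules are \cite{Bj} and \cite{HTT}.

\subsection{Graded modules and their duals}

We write $\grHom$ for the span of the homogeneous homomorphisms of all degrees and $\grExt$ for its derived functors. For a graded $k$-space $V$ we put $V^*=\bigoplus_l(V_{-l})^\vee$. The de Rham complex of a $\D$-module is its cohomological Koszul complex on $\partial_1,\ldots,\partial_n$; it is graded by setting $\deg dx_j=w_j$. Tensor products and $\Hom$ modules over $R$ are $\D$-modules by the Leibniz rule \cite[Proposition 1.2.9]{HTT}.

Let $\tau$ be the anti-automorphism of $\D$ that fixes $R$ and sends $\partial_j$ to $-\partial_j$. It converts a graded left module $X$ into a right module $X^\tau$, and it makes $X^*$ a left module via $\delta\lambda=\lambda\circ\tau(\delta)$. Adjunction, applied to a graded free resolution of $M$, gives
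\begin{equation}\label{adjunction}
\grExt^i_\D(M,X^*)\cong\Tor_i^\D(X^\tau,M)^*.
\end{equation}

The module $E$ has a $k$-basis of monomials $x_1^{-a_1}\cdots x_n^{-a_n}$ with all $a_j\geq1$. It is injective over $R$ and simple over $\D$, with $\End_\D(E)=k$ and $H^n_{dR}(E)\cong k$. We grade $E$ so that its socle has degree $0$; this differs from the convention of \cite{SZ} by a shift. Let $\sigma\colon E\to k$ be the coefficient of $x_1^{-1}\cdots x_n^{-1}$. Since $\sigma$ vanishes on each $\partial_jE$, the pairing $(s,e)\mapsto\sigma(se)$ gives an isomorphism of graded $\D$-modules $S\cong E^*$. In particular, $E$ is a submodule of $S^*=E^{**}$.

The functor $\DD=\grHom_R(-,E)$ is exact on graded modules. So is $M\mapsto\wt M=S\otimes_RM$, since it commutes with direct limits and agrees with $\DD(-)^*$ on finitely generated graded $R$-modules.

\subsection{The duality maps}

For a graded $\D$-module $M$, we abbreviate
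\[
A^i(M)=\grExt^i_\D(M,E),\qquad B_i(M)=\Tor_i^\D(S^\tau,M).
\]
The first isomorphism below is due to Lyubeznik \cite{Ly} in the formal case, and we follow his proof; for the standard grading it is in \cite{SZ}. The second is classical, and is used in \cite{SZ2} to study completion.

\begin{lem}\label{exttor}
There are natural isomorphisms $H^i_{dR}(\DD(M))\cong A^i(M)$ and $H^{n-i}_{dR}(\wt M)\cong B_i(M)$, the second up to a shift of the grading.
\end{lem}

\begin{proof}
Let $F_\bullet\to M$ be a graded free resolution. For graded $\D$-modules $N$ and $F$ we have $\grHom_\D(N,\DD(F))\cong\grHom_\D(F,\DD(N))$, both sides being $\grHom_\D(N\otimes_RF,E)$. If $F$ is free, this is exact in $N$. Thus $\DD(F_\bullet)$ is a graded injective resolution of $\DD(M)$. The Koszul resolution of $R$ shows that $H^i_{dR}=\grExt^i_\D(R,-)$, so $H^i_{dR}(\DD(M))$ is the cohomology of $\grHom_\D(R,\DD(F_\bullet))=\grHom_\D(F_\bullet,E)$.

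Next, $\wt F_\bullet$ resolves $\wt M$. The order filtration shows that $S\otimes_R\D\cong k[\partial_1,\ldots,\partial_n]\otimes_kS$ as a module over $k[\partial_1,\ldots,\partial_n]$. Hence, for $F$ free, $\wt F$ has de Rham cohomology only in degree $n$, where it is $S^\tau\otimes_\D F$. The double complex formed by the de Rham complexes of the $\wt F_p$ gives the second isomorphism.
\end{proof}

\begin{definition}
The \emph{duality map} $\rho^i_M\colon A^i(M)\to B_i(M)^*$ is the map induced by $E\subseteq S^*$ and \eqref{adjunction}. By Lemma \ref{exttor}, we also regard it as a map $H^i_{dR}(\DD(M))\to H^{n-i}_{dR}(\wt M)^*$.
\end{definition}

If a $k$-space has a chosen basis, we say that a subspace is \emph{defined over} a subfield $k'\subseteq k$ if it is spanned by vectors with coordinates in $k'$.

\begin{lem}\label{fg}
Let $N$ be a finitely generated graded $\D$-module.
\begin{enumerate}[(a)]
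\item The space $A^i(N)$ has at most countable dimension. There is a natural isomorphism $B_i(N)\cong A^i(N)^*$, under which $\rho^i_N$ is the evaluation map $A^i(N)\to A^i(N)^{**}$. Consequently,
\[
\grExt^i_\D(N,S^*/E)\cong A^i(N)^{**}/A^i(N).
\]
\item In the polynomial case, each $A^i(N)_l$ has a basis with the following property. For every graded map $N\to N'$ with $N'$ finitely generated, the image of $A^i(N')_l\to A^i(N)_l$ is defined over a finitely generated extension of $\mathbb{Q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Resolve $N$ by graded free modules $F_p$ of finite rank, and put $C=\grHom_\D(F_\bullet,E)$. The terms of $C$ are finite sums of shifts of $E$. Moreover, $S^\tau\otimes_\D F_\bullet=C^*$ and $\grHom_\D(F_\bullet,S^*)=C^{**}$. Since ${}^*$ is exact and evaluation maps are injective, (a) follows.

In the polynomial case, the matrices of $F_{i+1}\to F_i\to F_{i-1}$ have coefficients in a finitely generated field $k'$. Thus $A^i(N)_l$ is obtained by extension of scalars from the cohomology computed with the same matrices over $k'$. Choose a basis of that $k'$-space. Given $N\to N'$, lift it to a map $F_\bullet\to F'_\bullet$ of resolutions by free modules of finite rank. The induced map on $A^i$ is computed from finitely many matrices over $\D$, and so its image is defined over a finitely generated extension of $k'$.
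\end{proof}

\subsection{Directed unions}

The next lemma combines the Milnor sequence with Auslander's transfinite induction \cite{Au}.

\begin{lem}\label{union}
Let $M$ and $X$ be graded $\D$-modules, and fix integers $i$ and $l$. Let $\cN$ be a directed family of graded submodules with union $M$. Suppose that every $N\in\cN$ is contained in some $N'\in\cN$ such that
\[
\grExt^j_\D(N',X)_l\to\grExt^j_\D(N,X)_l
\]
is zero for all $j\leq i$. Then $\grExt^j_\D(M,X)_l=0$ for all $j\leq i$.
\end{lem}

\begin{proof}
Let $I^\bullet$ be a graded injective resolution of $X$, and put $C(N)=\grHom_\D(N,I^\bullet)_l$. The functor $C$ takes inclusions to surjections and directed unions to inverse limits. We use induction on the cardinality of $\cN$.

If $\cN$ is countable, choose a cofinal chain $N_1\subseteq N_2\subseteq\cdots$ whose inclusions induce zero on the cohomology of $C$ in degrees $\leq i$. The claim follows from the exact sequence \cite[Theorem 3.5.8]{We}
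\[
0\to{\varprojlim}^1H^{j-1}(C(N_r))\to H^j(C(M))\to\varprojlim H^j(C(N_r))\to0.
\]

Suppose that $\cN$ has uncountable cardinality $\kappa$. Choose an upper bound for each pair in $\cN$, and choose an $N'$ for each $N$. Enumerate $\cN$ in order type $\kappa$ and close the nonempty initial segments under these two operations. This expresses $\cN$ as the union of a continuous well-ordered chain of smaller families $\cN_\alpha$, each satisfying the hypothesis. Their unions $M_\alpha$ form a continuous chain with union $M$, and $H^j(C(M_\alpha))=0$ for $j\leq i$ by induction.

Let $z\in C^j(M)$ be a cocycle with $j\leq i$. We construct compatible $y_\alpha\in C^{j-1}(M_\alpha)$ with $dy_\alpha=z|_{M_\alpha}$, starting from any primitive $y_0$ and gluing at limit ordinals. Given $y_\alpha$, choose a primitive $y$ of $z|_{M_{\alpha+1}}$. Then $y|_{M_\alpha}-y_\alpha$ is a cocycle, so it equals $du$ for some $u$. Extend $u$ to $M_{\alpha+1}$ and put $y_{\alpha+1}=y-du$. The $y_\alpha$ glue to a primitive of $z$.
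\end{proof}

\section{Duality over polynomial rings}\label{poly}

In this section we are in the polynomial case, with arbitrary weights. We begin with the linear algebra on which the main theorem rests.

\begin{lem}\label{generic}
Let $V$ be a $k$-space with basis $e_1,e_2,\ldots$, and let $\cW$ be a set of infinite-dimensional subspaces of $V$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\cW$ is countable;
\item there is a subfield $k_0\subseteq k$ with $\trdeg(k/k_0)$ infinite such that each $W\in\cW$ is defined over some finitely generated extension of $k_0$.
\end{enumerate}
Then for every $c\geq1$ there is a linear map $\pi\colon V\to k^c$ such that $\pi(W)=k^c$ for all $W\in\cW$.
\end{lem}

\begin{proof}
In case (i), choose $c$ vectors from each member of $\cW$ in turn, keeping all the chosen vectors linearly independent. Let $\pi$ send each group of $c$ vectors to the standard basis.

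In case (ii), put $\pi(e_j)=(u_{1j},\ldots,u_{cj})$, where the $u_{hj}\in k$ are algebraically independent over $k_0$. Suppose that some $\pi(W)$ lies in a hyperplane $\sum_ha_hz_h=0$. Let $k_1$ be a finitely generated extension of $k_0$ that contains the $a_h$ and over which $W$ is defined. Choose $r>\trdeg(k_1/k_0)$ linearly independent vectors $v=\sum_jv_je_j$ in $W$ with coordinates in $k_1$. They lie in the span of $e_1,\ldots,e_q$ for some $q$. The equations $\sum_{h,j}a_hv_ju_{hj}=0$ are $r$ independent $k_1$-linear relations among the $cq$ elements $u_{hj}$ with $j\leq q$. Therefore
\[
cq\leq\trdeg\bigl(k_1(u_{hj}:j\leq q)/k_0\bigr)\leq cq-r+\trdeg(k_1/k_0)<cq,
\]
a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a graded $\D$-module and let $i\geq0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\rho^j_M$ is bijective for all $j\leq i$;
\item $\rho^j_M$ is surjective for all $j\leq i$;
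\item for all $j\leq i$ and all finitely generated graded submodules $N\subseteq M$, the image of $H^{n-j}_{dR}(\wt N)\to H^{n-j}_{dR}(\wt M)$ is finite-dimensional in each degree.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cN$ be the family of finitely generated graded submodules of $M$. Fix $N\in\cN$, $j\leq i$ and $l\in\ZZ$, and put $V=A^j(N)_l$. By Lemma \ref{fg}, $B_j(N)_{-l}=V^\vee$. Let $Y$ be the image of $V^\vee$ in $B_j(M)_{-l}$. Condition (c) says that every such $Y$ is finite-dimensional.

Clearly (a) implies (b). Assume (b). Every functional on $Y$ extends to $B_j(M)_{-l}$ and hence comes from $A^j(M)_l$. By naturality of $\rho^j$, its pullback to $V^\vee$ is evaluation at an element of $V$. Thus $Y^\vee$ embeds in $V$ and has at most countable dimension. The dual of an infinite-dimensional space has uncountable dimension, so (c) holds.

Now assume (c). For $N'\in\cN$ containing $N$, let $W_{N'}$ be the image of $A^j(N')_l\to V$. The map $B_j(N)_{-l}\to B_j(N')_{-l}$ is the transpose of this map, so its kernel is the annihilator $W_{N'}^\perp$. Since $\Tor$ commutes with direct limits,
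\[
Y=V^\vee\Big/\bigcup_{N'}W_{N'}^\perp.
\]

We claim that some $W_{N'}$ is finite-dimensional. Suppose not, and let $\cW$ be the set of these subspaces. If $k$ is countable, then so is $\D$, and up to isomorphism there are only countably many graded maps from $N$ to finitely generated graded modules. Hence $\cW$ is countable. If $k$ is uncountable, then Lemma \ref{fg}(b) shows that $\cW$ satisfies condition (ii) of Lemma \ref{generic} with $k_0=\mathbb{Q}$. In either case we may apply that lemma with $c>\dim_kY$. If $\lambda$ is a nonzero functional on $k^c$, then $\lambda\circ\pi$ vanishes on no $W_{N'}$. So $(k^c)^\vee$ embeds in $Y$, which is impossible. This proves the claim.

If a linear map $V'\to V$ has finite rank, then its double dual takes values in $V\subseteq V^{\vee\vee}$. By the claim and Lemma \ref{fg}(a), the map
\[
\grExt^j_\D(N',S^*/E)_l\to\grExt^j_\D(N,S^*/E)_l
\]
is therefore zero for some $N'$. Since $\cN$ is directed, one $N'$ serves for all $j\leq i$. Lemma \ref{union}, applied for each $l$, gives $\grExt^j_\D(M,S^*/E)=0$ for $j\leq i$. Now (a) follows from the long exact sequence associated with $0\to E\to S^*\to S^*/E\to0$.
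\end{proof}

\begin{cor}\label{twocases}
\begin{enumerate}[(a)]
\item If all weights are positive, then $H^i_{dR}(\DD(M))\cong H^{n-i}_{dR}(M)^*$ for every graded $\D$-module $M$ and every $i$.
\item If $M$ is any $\D$-module and $H^{n-j}_{dR}(\wh M)$ is finite-dimensional for $j\leq i$, then
\[
H^i_{dR}(\Hom_R(M,E))\cong\Ext^i_\D(M,E)\cong H^{n-i}_{dR}(\wh M)^\vee.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (a) we have $S=R$, whose graded components are finite-dimensional. For $N$ finitely generated, $B_j(N)$ is a subquotient of a finite sum of shifts of $R$, so condition (c) of Theorem \ref{main} holds. For (b), take $w=0$.
\end{proof}

Part (a) can also be extracted from the degree-by-degree argument of \cite{SZ}. In part (b), unlike in Theorem \ref{oldgraded}, it is not enough to assume finiteness in a single cohomological degree.

\begin{example}\label{single}
Let $n=1$ and $w=0$, and let $M$ be the direct limit of $\D\to\D\to\cdots$, where each map is right multiplication by $\partial$. Since $M$ is flat over $\D$, we have $H^0_{dR}(\wh M)=B_1(M)=0$. On the other hand, $E$ is free of rank one over $k[\partial]$, so
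\[
\Ext^1_\D(M,E)={\varprojlim}^1\bigl(E\xleftarrow{\partial}E\xleftarrow{\partial}\cdots\bigr)\cong k[[\partial]]/k[\partial]\neq0.
\]
\end{example}

\begin{thm}\label{count}
Let $M$ be a graded $\D$-module such that $H^n_{dR}(\wt M)$ has finite dimension $d$. Then $d$ is the largest $s$ for which there is a $\D$-linear surjection $M\to E^s$ (not required to respect gradings).
\end{thm}

\begin{proof}
By Theorem \ref{main} with $i=0$, the space $\grHom_\D(M,E)$ has a basis $\varphi_1,\ldots,\varphi_d$. Suppose that $(\varphi_1,\ldots,\varphi_d)\colon M\to E^d$ is not surjective. As $E$ is simple, some nonzero map $E^d\to E$ kills its image. Since $\End_\D(E)=k$, this is a linear relation among the $\varphi_j$, a contradiction.

Conversely, a surjection $\varphi\colon M\to E^s$ extends to a $\D$-linear surjection $\wt M\to E^s$ by $a\otimes m\mapsto a\varphi(m)$. The functor $H^n_{dR}$ is right exact and $H^n_{dR}(E^s)\cong k^s$, so $s\leq d$.
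\end{proof}

\section{Duality over formal power series rings}\label{power}

In this section we are in the formal case, so that $R=k[[x_1,\ldots,x_n]]$, $\wt M=M$ and $\DD(M)=\Hom_R(M,E)$.

\begin{thm}\label{formal}
Let $M$ be a $\D$-module generated by countably many elements, or by fewer than $|k|$ elements. Then Theorems \ref{main} and \ref{count} hold for $M$. In particular, if $H^{n-j}_{dR}(M)$ is finite-dimensional for $j\leq i$, then
\[
H^i_{dR}(\DD(M))\cong\Ext^i_\D(M,E)\cong H^{n-i}_{dR}(M)^\vee.
\]
\end{thm}

\begin{proof}
The proofs of Theorems \ref{main} and \ref{count} used the polynomial case only to check that $\cW$ satisfies a hypothesis of Lemma \ref{generic}. Choose a generating set of cardinality at most $\kappa$, where $\kappa=\aleph_0$ or $\aleph_0<\kappa<|k|$. Replace $\cN$ by the cofinal family of submodules generated by finite subsets of this set. Then $|\cW|\leq\kappa$. If $\kappa=\aleph_0$, hypothesis (i) holds. Otherwise, choose a basis of $V$ and a (countable) basis of each $W\in\cW$, and let $k_0$ be the field generated by all the resulting coordinates. Then $|k_0|\leq\kappa<|k|$, so $\trdeg(k/k_0)$ is infinite and hypothesis (ii) holds.
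\end{proof}

\begin{example}\label{big}
Let $P=R^\vee$. By self-duality of the Koszul complex and the Poincar\'e lemma, $H^j_{dR}(P)\cong H^{n-j}_{dR}(R)^\vee$ is $k$ for $j=n$ and $0$ otherwise. The submodule $E\subseteq P$ is proper, since it has countable dimension. Choose $\lambda\in P\setminus E$ and put $M_0=\D\lambda$.

Given $M_r\subseteq P$, consider the forms with coefficients in $M_r$ that are exact in the de Rham complex of $P$, and choose a primitive for each. Let $M_{r+1}$ be generated by $M_r$ and the coefficients of these primitives. Then $M=\bigcup_rM_r$ has cardinality at most $|\D|=|k|^{\aleph_0}$, and $H^j_{dR}(M)\to H^j_{dR}(P)$ is injective for every $j$.

By \eqref{adjunction}, the space $\Hom_\D(M,P)\cong H^n_{dR}(M)^\vee$ has dimension at most one. It is therefore spanned by the inclusion, whose image is not contained in $E$. We conclude that
\[
H^j_{dR}(M)=0\ \text{ for }j<n,\qquad H^n_{dR}(M)\cong k,\qquad H^0_{dR}(\DD(M))=\Hom_\D(M,E)=0.
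\]
This completes the proof of Theorem \ref{thmC}. When $|k|^{\aleph_0}>|k|$, we do not determine the least number of generators of such an example.
\end{example}

\section{Global duality and monodromic $\D$-modules}\label{mono}

From now on $R=k[x_1,\ldots,x_n]$, modules carry no grading, and ``homogeneous'' refers to the standard grading of $R$. We put
\[
\theta=\sum_jx_j\partial_j,\qquad\vartheta=\sum_j\partial_jx_j=\theta+n.
\]
A $\D$-module is monodromic exactly when it is a torsion $k[\theta]$-module. The identities
\[
x_jb(\theta)=b(\theta-1)x_j,\qquad\partial_jb(\theta)=b(\theta+1)\partial_j
\]
show that the $k[\theta]$-torsion of any $\D$-module is a $\D$-submodule. Monodromic modules are closed under subquotients, extensions, direct sums and $\otimes_R$. Examples include $E$, the module $R_f$ for $f$ homogeneous, and $\D/\D b(\theta)$ for $b\neq0$.

The residue pairing identifies $E$ with the $\fm$-power torsion submodule of $R^\vee$. Put $Q=R^\vee/E$. The proof of Lemma \ref{exttor}, with $R$ in place of $S$, together with \eqref{adjunction}, gives $\Ext^i_\D(M,R^\vee)\cong H^{n-i}_{dR}(M)^\vee$. The natural maps in the definition of global duality are those induced by $E\subseteq R^\vee$. Thus $M$ satisfies global duality if and only if $\Ext^i_\D(M,Q)=0$ for all $i$.

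We include a short proof of the contraction principle in the form that we need.

\begin{prop}\label{contraction}
Every monodromic $\D$-module satisfies global duality.
\end{prop}

\begin{proof}
The module $E$ is the direct sum of its $\theta$-eigenspaces, with eigenvalues $-n,-n-1,\ldots$, and $R^\vee$ is their direct product. Hence every nonzero $b(\theta)$ acts bijectively on $Q$, and $\Ext^i_\D(\D/\D b(\theta),Q)=0$ for all $i$. A monodromic module $M$ is a quotient of a direct sum of such modules $\D/\D b(\theta)$, with monodromic kernel $M'$. So $\Hom_\D(M,Q)=0$ and $\Ext^{i+1}_\D(M,Q)\cong\Ext^i_\D(M',Q)$, and we conclude by induction on $i$.
\end{proof}

For the converse we need a variant of generic freeness over the subring
\[
\Lambda=R[\theta]=\bigoplus_{a\in\NN^n}k[\theta]x^a\subseteq\D.
\]

\begin{lem}\label{free}
Let $L$ be a cyclic $\Lambda$-module. For all integers $q\gg0$, the localization of the $k[\theta]$-module $L$ at the prime ideal $(\theta+q)$ is free.
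\end{lem}

\begin{proof}
Write $L=\Lambda/J$ and use the degree-lexicographic order on monomials. Let $J_a\subseteq k[\theta]$ be the ideal of all $b$ such that $J$ contains an element $b(\theta)x^a+(\text{lower terms})$. Then $L$ has an exhaustive increasing filtration by $k[\theta]$-submodules with successive quotients $k[\theta]/J_a$. If $b(\theta)\in J_a$, then $b(\theta-|c|)\in J_{a+c}$ for all $c\in\NN^n$.

By Dickson's lemma, the set $\{a\mid J_a\neq0\}$ has finitely many minimal elements for the componentwise order. Choose a nonzero $b$ lying in $J_a$ for all of them. Then every nonzero $J_a$ contains $b(\theta-d)$ for some integer $d\geq0$. For $q\gg0$ we have $b(-q-d)\neq0$ for all $d\geq0$. For such $q$, each successive quotient localizes to a free module or to zero, and the lemma follows.
\end{proof}

Following \cite{Sw}, call a functional $\lambda$ on an $R$-module $M$ \emph{$\Sigma$-continuous} if for each $z\in M$ we have $\lambda(\fm^lz)=0$ for $l\gg0$. Under the identification $\Hom_R(M,R^\vee)=M^\vee$, these functionals are the elements of $\Hom_R(M,E)$. As $E$ is injective, a $\Sigma$-continuous functional on a submodule of $M$ extends to one on $M$, and
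\begin{equation}\label{homQ}
\Hom_R(M,Q)=M^\vee/\Hom_R(M,E).
\end{equation}

\begin{thm}\label{converse}
For a $\D$-module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is monodromic;
\item $M\otimes_RN$ satisfies global duality for every monodromic $N$;
\item $M\otimes_R\D/\D\theta$ satisfies global duality;
\item $\Hom_\D(M\otimes_R\D/\D\theta,Q)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{contraction} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. By adjunction, (d) says that $\theta$ is injective on $\Hom_R(M,Q)$. On $M^\vee$ we have $\theta\lambda=\lambda\circ\tau(\theta)=-\lambda\circ\vartheta$. By \eqref{homQ}, condition (d) therefore reads:
\begin{equation}\label{star}
\text{if $\lambda\in M^\vee$ and $\lambda\circ\vartheta$ is $\Sigma$-continuous, then $\lambda$ is $\Sigma$-continuous.}
\end{equation}
This property passes to quotients of $M$. Assume that it holds and that $M$ is not monodromic.

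\smallskip
\emph{Step 1: we may assume that $M$ is nonzero and $k[\theta]$-torsion-free, and that some variable $t=x_j$ acts injectively on $M$.}
First divide $M$ by its $k[\theta]$-torsion. An element killed by $\fm$ is killed by $\vartheta$, so now $H^0_\fm(M)=0$. Hence $H^0_{(t)}(M)\neq M$ for some variable $t$, and we replace $M$ by $M/H^0_{(t)}(M)$. This quotient is still torsion-free, because $t^ab(\theta)z=b(\theta-a)t^az$.

\smallskip
\emph{Step 2: if $L\subseteq M$ is a $\Lambda$-submodule and $z\in L$, then $\fm^lz\subseteq\vartheta L$ for $l\gg0$.}
We use the following observation twice. Given a descending chain $Z_1\supseteq Z_2\supseteq\cdots$ of nonzero subspaces of a $k$-space, some functional is nonzero on every $Z_l$. This is clear if the chain stabilizes. If it does not, choose a vector in each nonempty $Z_l\setminus Z_{l+1}$; these vectors are linearly independent, and we send them all to $1$.

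Suppose that the image of $\fm^lz$ in $M/\vartheta M$ is nonzero for every $l$. The observation gives a functional $\lambda$ with $\lambda\circ\vartheta=0$ that is not $\Sigma$-continuous, contrary to \eqref{star}. Thus $\fm^lz\subseteq\vartheta M$ for $l\gg0$. It now suffices to show that
\[
Z_l=\{u\in M\mid\vartheta u\in\fm^lz\}
\]
is contained in $L$ for $l\gg0$.

Let $T$ be the $k[\theta]$-torsion of $M/L$, which is a $\Lambda$-submodule. Write $T=T_0\oplus T'$, where $T_0$ is the $\vartheta$-primary component and $T'$ is the sum of the other primary components. The image of $Z_l$ in $M/L$ lies in $T_0$. Suppose that all these images are nonzero, and choose a functional $\mu$ on $T$ that vanishes on $T'$ and on none of the images.

This $\mu$ is $\Sigma$-continuous. Indeed, let $u\in T$ be killed by $b(\vartheta)\neq0$, and let $g$ be a monomial of degree $d$. Then $gu$ is killed by $b(\vartheta-d)$, so $gu\in T'$ as soon as $b(-d)\neq0$. Extend $\mu$ to a $\Sigma$-continuous functional on $M/L$ and pull it back to $M$. Since $\vartheta$ is injective on $M$, we can write $\mu=\lambda\circ\vartheta$ with $\lambda\in M^\vee$. By \eqref{star}, $\lambda$ is $\Sigma$-continuous. But then $\mu(Z_l)\subseteq\lambda(\fm^lz)=0$ for $l\gg0$, contradicting the choice of $\mu$.

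\smallskip
\emph{Step 3: conclusion.}
Let $0\neq z\in M$ and $L=\Lambda z$. Each $\fm^lL=k[\theta]\fm^lz$ is a $\Lambda$-submodule, and $G=\bigoplus_l\fm^lL/\fm^{l+1}L$ is a cyclic $\Lambda$-module, on which the $x_j$ raise $l$ by one and $\theta$ preserves $l$. By Lemma \ref{free}, there is $q\geq0$ such that both $L$ and $G$ become free after localization at the prime generated by $p=\vartheta+q$. In particular, $p$ is injective on $G$, and hence on $L/\fm^lL$ for every $l$.

Apply Step 2 to the element $t^qz$ of the $\Lambda$-submodule $t^qL$. For some $l$ we obtain
\[
t^q\fm^lz\subseteq\vartheta t^qL=t^qpL.
\]
Cancelling $t^q$ and multiplying by $k[\theta]$ gives $\fm^lL\subseteq pL$. Since $p$ is injective on $L/\fm^lL$, it follows that $\fm^lL=p\,\fm^lL$. Thus $t^lz\in\bigcap_rp^rL$. This intersection is zero, because $L$ embeds in its localization at $(p)$, which is free over a discrete valuation ring. So $t^lz=0$, contradicting Step 1.
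\end{proof}

\section{A converse for holonomic $\D$-modules}\label{holo}

The test module $\D/\D\theta$ is not holonomic when $n\geq2$. We close by showing that, for holonomic $M$, it is enough to compare dimensions for the localizations $M_f$.

We use the following standard facts (see \cite[Chapter 1]{Bj} and \cite[Chapters 1--3]{HTT}). Holonomicity is preserved by localization, local cohomology, tensor products and direct images, and $\Ext$ spaces between holonomic modules are finite-dimensional. A module supported on a smooth closed subvariety is the direct image of a module on that subvariety (Kashiwara's equivalence). Along a dense open subset of its support, a holonomic module is the direct image of a nonzero vector bundle with integrable connection. When $n=1$, the ring $\D$ has global dimension one.

For holonomic $X$, put
\[
\varepsilon(X)=\sum_i(-1)^i\bigl(\dim_kH^{n-i}_{dR}(X)-\dim_k\Ext^i_\D(X,E)\bigr)=\sum_i(-1)^i\dim_k\Ext^i_\D(X,Q).
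\]
This integer is additive in short exact sequences, and it is unchanged by linear changes of coordinates and by extension of $k$. By Proposition \ref{contraction}, it vanishes on monodromic modules. Write $t=x_n$, and for $c\in k^{n-1}$ let
\[
I_c=(x_1-c_1t,\ldots,x_{n-1}-c_{n-1}t).
\]

\begin{lem}\label{line}
Let $X$ be a holonomic $\D$-module supported on the line $V(I_c)$, on which $t$ acts bijectively. If $X$ is not monodromic, then $\varepsilon(X)>0$.
\end{lem}

\begin{proof}
We may assume that $c=0$. By Kashiwara's equivalence, $X=E'\otimes_kX'$, where $E'$ is the analogue of $E$ in $x_1,\ldots,x_{n-1}$ and $X'$ is a holonomic module in the variable $t$. The module $X'$ is not monodromic, and $t$ acts bijectively on it. The de Rham cohomology of $E'$ is $k$ in degree $n-1$, and $\Ext^\bullet(E',E')$ is $k$ in degree $0$. The K\"unneth formula gives $\varepsilon(X)=\varepsilon(X')$, so we may assume that $n=1$.

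Now $Q=k[[\partial]]/k[\partial]$, with $t$ acting as $-d/d\partial$. Given $0\neq\delta\in\D$, there are an integer $d$ and a nonzero polynomial $b$ such that $\delta\cdot\partial^l=b(l)\partial^{l+d}+(\text{higher powers of }\partial)$ for $l\gg0$. Solving recursively, we see that $\delta\cdot k[[\partial]]$ contains every series of large enough order. Hence $\Ext^1_\D(\D/\D\delta,Q)=Q/\delta Q=0$.

The holonomic dual of $X$ is cyclic and is a quotient of some $\D/\delta\D$ with $\delta\neq0$, so $X$ embeds in $\D/\D\delta$. Since $\D$ has global dimension one, it follows that $\Ext^i_\D(X,Q)=0$ for $i>0$. Thus $\varepsilon(X)=\dim_k\Hom_\D(X,Q)$. Finally, $(\D/\D\theta)_t\cong R_t$, so $X\otimes_R\D/\D\theta\cong X$. By Theorem \ref{converse}, $\Hom_\D(X,Q)\neq0$.
\end{proof}

To find a suitable line, we use the algebraic Mellin transform in the variable $t$ (compare \cite{LS}).

\begin{lem}\label{mellin}
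Suppose that $k$ is algebraically closed. Let $X$ be a holonomic $\D$-module on which $t$ acts bijectively. If $X$ is not monodromic, then for some $c\in k^{n-1}$ exactly one of the modules $H^j_{I_c}(X)$ fails to be monodromic.
\end{lem}

\begin{proof}
On the open set $t\neq0$, use the coordinates $t$ and $y_j=x_j/t$ for $j<n$. In these coordinates $\theta=t\partial_t$, which commutes with the $y_j$ and the $\partial/\partial y_j$. Let $K=k(s)$, regarded as a $k[\theta]$-algebra by $\theta\mapsto s$, and put $N=K\otimes_{k[\theta]}X$. Then $N$ is a nonzero module over the Weyl algebra of $K[y]$. It is the cokernel of $\theta-s$ on $K\otimes_kX$, that is, the top direct image of $(K\otimes_kX)t^{-s}$ under the projection forgetting $t$. Hence $N$ is holonomic.

Let $\mathfrak{a}\subseteq K[y]$ be the radical ideal of the support of $N$. The bijection $g(s)\otimes z\mapsto g(s-1)\otimes tz$ of $N$ is semilinear for the automorphism $s\mapsto s-1$ of $K[y]$. So this automorphism preserves $\mathfrak{a}$, and it therefore fixes each element of the reduced Gr\"obner basis of $\mathfrak{a}$. Its fixed field in $K$ is $k$. Consequently the support of $N$ is $Z_K$ for a nonempty closed subvariety $Z\subseteq\mathbb{A}^{n-1}_k$, possibly reducible.

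As $k$ is algebraically closed, $Z(k)$ is dense in $Z_K$. We can thus choose $c\in Z(k)$ near which $Z_K$ is smooth and $N$ is the direct image of a nonzero vector bundle with connection on $Z_K$. Then $H^j_{(y-c)}(N)\neq0$ exactly when $j=\dim_cZ$. The \v{C}ech complex of $X$ on the elements $y_j-c_j$ is $k[\theta]$-linear, so
\[
K\otimes_{k[\theta]}H^j_{I_c}(X)\cong H^j_{(y-c)}(N),
\]
and the lemma follows.
\end{proof}

In the next theorem the equivalence of (a) and (b) is well known; what is new is that (c) implies them.

\begin{thm}\label{holconverse}
For a holonomic $\D$-module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ admits a grading for which each $x_j$ has degree $1$ and each $\partial_j$ has degree $-1$;
\item $M$ is monodromic;
\item $\dim_kH^{n-i}_{dR}(M_f)=\dim_k\Ext^i_\D(M_f,E)$ for all $i$ and all nonzero homogeneous $f\in R$.
\end{enumerate}
\end{thm}

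\begin{proof}
Assume (a). The map that acts as $\theta-l$ on $M_l$ is $\D$-linear. Since $\End_\D(M)$ is finite-dimensional, this map satisfies a nonzero polynomial, and (b) follows.

Assume (b). Then $M$ is the direct sum of its primary components, indexed by the monic irreducible polynomials in $k[\theta]$. The group $\ZZ$ acts freely on these polynomials by translation. Choose a representative $p$ of each orbit and place the $p(\theta-l)$-primary component in degree $l$. This gives (a). Moreover, each $M_f=M\otimes_RR_f$ is monodromic, so Proposition \ref{contraction} gives (c).

Finally, assume (c), so that $\varepsilon(M_f)=0$ for all homogeneous $f$, and suppose that $M$ is not monodromic. The kernel of $M\to\bigoplus_jM_{x_j}$ is a direct sum of copies of $E$. After renumbering the variables, we may therefore assume that $M_t$ is not monodromic. Put $X=\bar k\otimes_kM_t$. By Lemmas \ref{line} and \ref{mellin}, there is $c\in\bar k^{\,n-1}$ such that
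\[
\sum_j(-1)^j\varepsilon\bigl(H^j_{I_c}(X)\bigr)\neq0.
\]
This sum is unchanged when $c$ is replaced by a Galois conjugate $c'$. Let $I\subseteq R$ be a homogeneous ideal defining the union of the finitely many lines $V(I_{c'})$. These lines are disjoint on the open set $t\neq0$, so $\bar k\otimes_kH^j_I(M_t)\cong\bigoplus_{c'}H^j_{I_{c'}}(X)$. Hence
\[
\sum_j(-1)^j\varepsilon\bigl(H^j_I(M_t)\bigr)\neq0.
\]
On the other hand, the modules $H^j_I(M_t)$ are the cohomology of a \v{C}ech complex whose terms are finite sums of modules $M_f$ with $f$ homogeneous. By additivity of $\varepsilon$, the last sum is zero, a contradiction.
\end{proof}

\begin{remark}
By Lemmas \ref{exttor} and \ref{fg} with $w=0$, condition (c) says that $H^i_{dR}(M_f)$ and $H^i_{dR}(\wh R\otimes_RM_f)$ have the same dimension for all $i$ and $f$. Theorem \ref{holconverse} is thus also a converse to the holonomic case of the completion theorem of \cite{SZ2}.

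One cannot restrict (c) to $f=1$. For $n\geq2$, an automorphism of $R$ preserving $\fm$ carries $H^1_{(x_2-x_1^2)}(R)$ to $H^1_{(x_2)}(R)$, so the former module satisfies global duality. It admits no standard grading, because its support is not a cone.
\end{remark}

\end{document}
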